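# Phase separation in the long range Ising chain without cluster expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassandro, Merola and Picco proved that the Ising chain with couplings $n^{-2+\alpha}$, at low temperature and conditioned on its magnetization, forms a single droplet of the minus phase. We give a short proof of their theorem that uses neither contours nor a cluster expansion. We quote only the FKG, GKS and GHS inequalities and the comparison of the Ising model with independent percolation. The proof covers $0<\alpha<\log 2/\log 3$, needs no large nearest neighbour coupling, and allows the magnetization to be fixed exactly.

## 1 Introduction and main results

We study the ferromagnetic Ising chain with couplings
$$J(n)=|n|^{\alpha-2}\quad(|n|\ge2),\qquad J(1)=J(-1)\ge1 .$$

Dyson [Dy] proved that it has a phase transition for $0<\alpha<1$, and Fröhlich and Spencer [FS] treated $\alpha=0$. Johansson [Jo] proved condensation for the corresponding gas in the canonical ensemble. Cassandro, Ferrari, Merola and Presutti [CFMP] encoded configurations by triangles, grouped the triangles into contours, and proved Peierls bounds. A cluster expansion for these contours was built in [CMPR]. The restrictions on $\alpha$ and $J(1)$ in contour methods were later lifted in [LiP, ABCW, BC].

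The rigorous theory of phase separation begins with Minlos and Sinai [MS] and Dobrushin, Kotecký and Shlosman [DKS]. For the long range chain, the droplet theorem is due to Cassandro, Merola and Picco [CMP]. Their proof, the only one we know of, rests on [CFMP] and [CMPR].

Let $\Lambda=[-L,L]\cap\mathbb Z$ and $N=|\Lambda|$. Configurations equal $+1$ outside $\Lambda$. The measure $\mu^+_\Lambda$ gives them weights proportional to $e^{-\beta h(\sigma)}$, where
$$h(\sigma)=\sum_{\{x,y\}}J(x-y)\,\mathbf 1\{\sigma_x\ne\sigma_y\}.\tag{1.1}$$
Put $m_\beta=\lim_{\Lambda\uparrow\mathbb Z}\mu^+_\Lambda[\sigma_0]$. The theorem says that, if the empirical magnetization is conditioned to be near $m\in(-m_\beta,m_\beta)$, then the minus phase fills one interval of length about $\frac12(1-m/m_\beta)N$.

The idea of our proof is to cut the interaction at a distance $R$, with $1\ll R\ll N$. In the truncated model, reversing any interval costs only $O(R^\alpha)$. The rest of the interaction sees only local averages of the spins. These essentially lie in $[-m_\beta,m_\beta]$, and a rearrangement inequality then shows that one droplet is optimal. Thus we never have to study the system conditioned on its large triangles, which is what the cluster expansion does in [CMP].

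Several ingredients are borrowed.

- Splitting off a slowly varying kernel goes back to Lebowitz and Penrose [LeP]. The $L^1$ description of droplets is reviewed in [BIV].
- The percolation estimate in Lemma 3.2 is a renormalization in the style of [NS, DGT]. Removing sparse defects scale by scale is familiar from Gács [Ga].
- Cantor-like families of triangles, which account for our exponent $\log2/\log3$, appear in [LiP].
- The use of GHS to bound exponential moments is standard; see for instance [CGN].
- Lemma 3.4 is a quantitative form of Riesz's rearrangement inequality [LL].

Section 2 states the theorem and two propositions that imply it. Section 3 proves four lemmata, and Sections 4 and 5 prove the propositions. The appendix lists the quoted facts.

## 2 Definitions and main result

**Definition 2.1 (triangles).** A *run* is a maximal interval on which $\sigma$ is constant. A *flip* is the half-integer between two runs. Reverse the spins of a shortest finite run, breaking ties by a fixed rule, and repeat until all spins are plus. The reversed intervals are the *triangles* of $\sigma$. The *mass* $|T|$ of a triangle is its number of sites. A triangle is *external* if no other triangle contains it.

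These are the bases of the triangles of [CFMP, CMP]; see Section 6. Each step deletes two flips and creates none, and the masses appear in nondecreasing order.

Let $\sigma^t$ be the first configuration of the process in which all runs are longer than $t$. Then $(\sigma^{t'})^t=\sigma^t$ for $t'\le t$, and
$$\#\{T:|T|>t\}=\tfrac12\,\#\{\text{flips of }\sigma^t\}.\tag{2.1}$$

**Definition 2.2.** Let $\epsilon_0=N^{-a}$, $\epsilon_s=N^{-\gamma}$ and $\epsilon_c=N^{-\nu}$, with $a,\gamma,\nu\in(0,1)$. Put
$$\mathcal S_\Lambda(m,\epsilon_0)=\Big\{\Big|\frac1N\sum_{x\in\Lambda}\sigma_x-m\Big|<\epsilon_0m_\beta\Big\},\qquad \rho(m)=\frac1N\Big\lfloor \frac N2\Big(1-\frac m{m_\beta}\Big)\Big\rfloor .$$
Let $\underline T^E$ be the family of external triangles of mass greater than $\epsilon_sN$, and let $|\underline T^E|$ be its total mass. The event $\mathcal S^B_\Lambda(\rho(m),\epsilon_c)$ requires that

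- $\big||\underline T^E|-\rho(m)N\big|\le\epsilon_cN$, and
- exactly one $T\in\underline T^E$ has $|T|\ge|\underline T^E|-6\epsilon_cN$.

**Theorem 2.3.** *Let $0<\alpha<\log2/\log3$ and $m\in(-1,1)$. There is $\beta_3(\alpha,m)$ such that, for $\beta\ge\beta_3(\alpha,m)$ and $\nu<\min\{a,(1-\alpha)/5\}$,*
$$\lim_{\Lambda\uparrow\mathbb Z}\mu_\Lambda^+\big[\mathcal S^B_\Lambda(\rho(m),\epsilon_c)\,\big|\,\mathcal S_\Lambda(m,\epsilon_0)\big]=1 .$$

**Remark 2.4 (choice of the parameters).** This contains the main theorem of [CMP]. There $J(1)$ is large and $\alpha<\log3/\log2-1\approx0.585$, whereas $\log2/\log3\approx0.631$. The conditions on the exponents in [CMP] include
$$\nu<a,\qquad \nu<\gamma(1-\alpha),\qquad \gamma+\nu\alpha\le\alpha(1-\alpha)(1-\nu).$$
With $x=\nu/(1-\alpha)$ they give $x<\gamma\le\alpha(1-\alpha)(1-x)\le(1-x)/4$. Hence $\nu<(1-\alpha)/5$.

Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\alpha,\beta,J(1)$ and $m$. Set
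$$\delta=N^{-(1-\alpha)/5},\qquad R=\delta N,\qquad K(r)=\max\{|r|,R\}^{\alpha-2},$$
$$J^*(r)=J(r)-K(r)\mathbf 1\{|r|>\delta R\}.$$
Then $0\le J^*\le J$. Moreover $J^*\ge J/2$ up to distance $R/2$, and $J^*=0$ beyond distance $R$. Define $h^*$ and $\mu^*$ as $h$ and $\mu_\Lambda^+$, with $J^*$ in place of $J$.

Divide $\Lambda$ into intervals, called *cells*, with lengths between $\delta R$ and $2\delta R$. Let $u=u_\sigma$ be the function equal on each cell to the average spin of that cell. In integrals we identify the site $x$ with $[x-\frac12,x+\frac12)$. For an interval $I$ put $\chi_I=1-2\cdot\mathbf 1_I$.

In both propositions, $\beta$ is at least the threshold $\beta_0(\alpha)$ of Lemma 3.3. The integers $M=M_N$ have the parity of $N$ and satisfy $M/N\to m$, where $|m|<m_\beta$. We write
$$\mu_M=\mu_\Lambda^+\Big[\,\cdot\,\Big|\sum_{x\in\Lambda}\sigma_x=M\Big],\qquad \rho=\frac12\Big(1-\frac M{m_\beta N}\Big).$$

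**Proposition 2.5.**

*(i) Uniformly over events $\mathcal B$, we have $\mu_M[\mathcal B]\le e^{CR^\alpha}\mu^*[\mathcal B]+o(1)$.*

*(ii) With $\mu_M$-probability tending to one, there is an interval $I\subset\Lambda$ such that $\int_\Lambda|u-m_\beta\chi_I|\le CR$ and $\big||I|-\rho N\big|\le CR$.*

**Proposition 2.6.** *Let $0<6\zeta<(1-\alpha)/5$. With $\mu_M$-probability tending to one, the largest triangle $T_1$ satisfies*
$$\big||T_1|-\rho N\big|\le N^{6\zeta}R,\qquad \sum_{T\ne T_1,\ |T|>N^\zeta}|T|\le N^{6\zeta}R .$$

**Proof of Theorem 2.3.** We check after Lemma 3.2 that $m_\beta\to1$ as $\beta\to\infty$. So we can choose $\beta_3\ge\beta_0$ such that $m_\beta>|m|$ for $\beta\ge\beta_3$.

For large $N$, the conditioning event is a nonempty disjoint union of events $\{\sum\sigma_x=M\}$. For each $N$ take the worst such $M$. Since $\nu<a$, we have $|\rho-\rho(m)|\le\epsilon_0+1/N=o(\epsilon_c)$.

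Choose $0<\zeta<1-\gamma$ with $6\zeta<(1-\alpha)/5-\nu$. Then $N^\zeta\le\epsilon_sN$ and $N^{6\zeta}R=o(\epsilon_cN)$. On the event of Proposition 2.6, $T_1$ is external and has mass $\rho(m)N+o(\epsilon_cN)$. The other members of $\underline T^E$ have total mass $o(\epsilon_cN)$. Both requirements of Definition 2.2 follow. ∎

## 3 Preparatory lemmata

Fix $\theta$ with $\max\{\alpha,\frac12\}<\theta<\log2/\log3$. The first lemma is deterministic: a sparse set of defects cannot produce long runs.

**Lemma 3.1.** *Let $U$ be a finite interval, $s=\pm1$, and $t\ge1$ an integer. Suppose that $\{x\in U:\sigma_x\neq s\}$ is covered by intervals $I_i$ with $\sum|I_i|^\theta\le t^\theta$. Then $\sigma^t=s$ on $U$, except possibly on its first and last $9t$ sites.*

**Proof.** We treat $s=+1$; the other case is identical. We may assume $|U|>18t$. Call the first $t$ and the last $t$ sites of $U$ its *end segments*. Cover the end segments and the minus sites of $U$ by subintervals of $U$, with the least possible cost $\sum|I|^\theta$. This cost is at most $3t^\theta$, so every member has length at most $9t$.

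For $x\ge y>0$, concavity gives
$$(x+2y)^\theta-x^\theta\le(3^\theta-1)y^\theta<y^\theta .$$
Hence two members of lengths $x\ge y$ have more than $y$ sites between them, since otherwise their convex hull would be cheaper. In particular, any covered interval lies in a single member. The two members that contain the end segments cost at least $t^\theta$ each, so all other members have length at most $t$.

We claim that the minus sites of $U$ remain covered until $\sigma^t$ is reached. Suppose this first fails when a plus run $G$, with $|G|\le t$, is reversed. Then $G$ contains an uncovered site of $U$, which lies between the end segments. So the two minus sites adjacent to $G$ lie in $U$. They belong to distinct members, which have at most $|G|$ sites between them.

Each of these two members contains either an end segment or a whole run adjacent to $G$. As $G$ is a shortest run, both have length at least $|G|$. This contradicts the separation above and proves the claim.

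Every minus run of $\sigma^t$ is longer than $t$. Its part in $U$ must therefore lie in one of the two end members. ∎

Given $0<\eta\le1/10$, choose a multiple $b$ of $9$ so large that $b_n=b^n$ satisfies
$$\sum_{n\ge1}2b_n^{\alpha-1}\le\eta,\qquad 20\,b_n^\alpha\le(b_n/9)^\theta\quad(n\ge1).\tag{3.1}$$
Put $\ell_0=1$, $\ell_n=b_n\ell_{n-1}$ and $t_n=\ell_n/9$. Note that $b_{n+1}=\ell_n^{o(1)}$. The *$n$-blocks* are the intervals $[j\ell_n,(j+1)\ell_n)$, $j\in\mathbb Z$.

An $n$-block $B$ is *ordered with sign $s$* if

- $\sigma^{t_n}=s$ on $B$, and
- $\sigma=s$ on at least $(1-\eta)\ell_n$ sites of each of $B$ and its two neighbours.

A block that is not ordered with either sign is *disordered*. Adjacent ordered blocks have the same sign.

A *plus measure* in a finite interval $W$ is defined as in (1.1), with spins $+1$ outside $W$ and any couplings $0\le J'_{xy}\le J(x-y)$. It is *strong up to $r$* if $J'_{xy}\ge J(x-y)/2$ for $|x-y|\le r$.

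**Lemma 3.2.** *There is $\beta_1(\alpha,\eta)$ such that the following holds for $\beta\ge\beta_1$ and $n\ge1$. Under a plus measure that is strong up to $2\ell_n$, any $j$ given $n$-blocks are all disordered with probability at most $\exp(-j\ell_n^\alpha/b_n^2)$.*

**Proof.** By (A4) of the appendix, we may take $\sigma$ to be constant on the clusters of an independent bond percolation. In it, an edge of length $r\le2\ell_n$ is closed with probability at most $\exp(-\beta r^{\alpha-2}/4)$.

Every $0$-block is *good* and is its own *core*. For $1\le i\le n$, an $i$-block is good if at most $2b_i^\alpha$ of its $(i-1)$-blocks are bad, and the cores of any two good ones are joined by an open edge. Its core is then the union of those cores. Goodness and cores depend only on the edges inside the block. A core is connected, and by (3.1) it fills at least a fraction $1-\eta$ of its block.

*Bad blocks are rare.* Let $p_i$ be the largest probability that an $i$-block is bad, and put $\xi_i=\beta\ell_i^\alpha/(32b_i^2)$. Since $\ell_i=b^{i(i+1)/2}$, we can take $\beta_1\ge192$ so large that $e^{\xi_i/2}\ge10\,b_{i+1}$ for all $i\ge0$.

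We show by induction that $p_i\le e^{-\xi_i}$, starting from $p_0=0$. Condition on the edges inside the $(i-1)$-blocks. Two cores in the same $i$-block then fail to be joined with probability at most $\exp(-\beta\ell_{i-1}^2\ell_i^{\alpha-2}/16)=e^{-2\xi_i}$. Using $b_ip_{i-1}\le\frac1{10}e^{-\xi_{i-1}/2}$ and $b_i^\alpha\xi_{i-1}\ge\xi_i$, we get
$$p_i\le(b_ip_{i-1})^{2b_i^\alpha}+b_i^2e^{-2\xi_i}\le e^{-\xi_i}.$$

*Good blocks give order.* We claim that if three consecutive $i$-blocks are good and $\sigma=s$ on their cores, then the middle one is ordered with sign $s$. This is clear for $i=0$.

For $i\ge1$, let $U$ be the union of the three blocks. By induction, $\sigma^{t_{i-1}}=s$ on every $(i-1)$-block of $U$, except possibly the bad ones, their neighbours, and the first and last. There are at most $18b_i^\alpha+2\le20b_i^\alpha$ exceptions, and $20b_i^\alpha\ell_{i-1}^\theta\le t_i^\theta$ by (3.1). Lemma 3.1, applied to $\sigma^{t_{i-1}}$ with $t=t_i$, proves the claim.

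Thus an $n$-block is ordered unless it or a neighbour is bad, or its core is not joined by an open edge to the core of each neighbour. This exceptional event has probability at most
$$3e^{-\xi_n}+2e^{-\beta\ell_n^\alpha/64}\le e^{-\xi_n/2}.$$
These events are independent for blocks whose indices agree modulo $3$. So the probability in the statement is at most $e^{-j\xi_n/6}$, which suffices because $\beta\ge192$. ∎

We record a consequence. Let $k$ be large, and let $P$ be a plus measure in $W$, strong up to $k$, with $|W|\le k^6$. Then
$$P\big[\text{every interval of length}\ge k\text{ has average spin}>1-3\eta\big]\ge1-1/k .\tag{3.2}$$
Indeed, take the largest $n$ with $\ell_n\le\sqrt k$. The $n$-blocks far from $W$ are ordered with sign $+$. By Lemma 3.2, all $n$-blocks are ordered, except with probability $2k^6\exp(-k^{\alpha/2-o(1)})$. They then all have sign $+$, which gives (3.2).

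Take $P=\mu_\Lambda^+$ and $k=N$ in (3.2). By GKS, $\mu_\Lambda^+[\sigma_x]\le\mu^+_{[-r,r]}[\sigma_0]$ for all but $2r$ sites of $\Lambda$. Letting $N\to\infty$ and then $r\to\infty$ gives $m_\beta\ge1-3\eta$ for $\beta\ge\beta_1(\alpha,\eta)$. Hence $m_\beta\to1$ as $\beta\to\infty$.

The next lemma replaces the cluster expansion. For a finite interval $V\ni0$, let $H_x^V=\sum_{y\notin V}J(x-y)$. Let $F_V(\tau)$ be the mean of $\sigma_0$ under the weight
$$\exp\frac\beta2\Big(\sum_{\{x,y\}\subset V}J(x-y)\sigma_x\sigma_y+\tau\sum_{x\in V}H_x^V\sigma_x\Big).$$
By GKS and GHS, $F_V$ is increasing and concave on $[0,\infty)$. Also $F_V(1)$ decreases to $m_\beta$ as $V\uparrow\mathbb Z$. Put
$$V_k=[-2k,2k],\qquad \kappa=\frac{1-\alpha}{1+\alpha/2}.$$

**Lemma 3.3.** *There are an integer $q\ge4$ and a number $\beta_0$, depending only on $\alpha$, such that the following holds for $\beta\ge\beta_0$ and every large power $k$ of $q$.*

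*(a) $F_{V_k}(2)\le m_\beta+Ck^{-\kappa}$.*

*(b) Let $P$ be a plus measure in $W\supset[-qk,qk]$, with $|W|\le k^6$. Suppose that $P$ is strong up to $k$ and that its couplings equal $J$ inside $[-qk,qk]$. Then $P[\sigma_0]\ge m_\beta-Ck^{-\kappa}$.*

**Proof.** Take $\eta=q^{\alpha-1}$ and $\beta_0=\beta_1(\alpha,\eta)$, with $q$ chosen below. Let $\mathcal V_k$ be the set of intervals $V$ with $[-k,k]\subset V\subset V_k$, and put
$$D_k=\max_{V\in\mathcal V_k}\big(F_V(1)-F_V(\tfrac12)\big).$$

Let $P$ be as in (b). Call $z\in[k,2k]$ a *right cut* if the average spin on $(z,y]$ is at least $1-3\eta$ for all $z<y\le qk$. Define left cuts symmetrically. On the event in (3.2), the walk
$$y\mapsto\sum_{k<x\le y}(\sigma_x-1+3\eta),\qquad k\le y\le qk,$$
starts at $0$ and is positive for $y\ge2k$. Its minimum is therefore attained at a right cut. So cuts exist on both sides with probability at least $1-1/k$.

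Let $V\in\mathcal V_k$ be the closed interval between the two outermost cuts. The event that $V$ equals a given interval depends only on the spins outside that interval. Given these spins, those in $V$ form an Ising model with couplings $J$ and fields $\sum_{y\notin V}J'_{xy}\sigma_y$. Since $J$ decreases with distance, summation by parts gives
$$\sum_{y\notin V}J'_{xy}\sigma_y\ge(1-3\eta)H_x^V-2\sum_{|y|>qk}J(x-y)\ge(1-A\eta)H_x^V .$$
Here $A$ depends only on $\alpha$, because $H_x^V\ge\sum_{r>4k}r^{\alpha-2}$ while the tail sum is $O((qk)^{\alpha-1})$.

As $\kappa<1-\alpha$, we can fix $q$ so that $\eta\le1/10$ and $2A\eta\le q^{-\kappa}$. By FKG and concavity, the conditional mean of $\sigma_0$ is at least
$$F_V(1-A\eta)\ge F_V(1)-2A\eta D_k .$$
Since $F_V(1)\ge F_{V_k}(1)$, we obtain
$$P[\sigma_0]\ge F_{V_k}(1)-q^{-\kappa}D_k-2/k.\tag{3.3}$$

Now let $W\in\mathcal V_{qk}$. The measure defining $F_W(\frac12)$ is the plus measure whose couplings across the boundary of $W$ are halved. So (3.3) applies to it, and
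$$F_{V_k}(1)\ge F_W(1)\ge F_W(\tfrac12)\ge F_{V_k}(1)-q^{-\kappa}D_k-2/k .$$
Thus both $D_{qk}$ and $F_{V_k}(1)-F_{V_{qk}}(1)$ are at most $q^{-\kappa}D_k+2/k$.

The first bound gives $(qk)^\kappa D_{qk}\le k^\kappa D_k+Ck^{\kappa-1}$, so $D_k\le Ck^{-\kappa}$. Summing the second over $k,qk,q^2k,\dots$ then gives
$$0\le F_{V_k}(1)-m_\beta\le Ck^{-\kappa}.$$
Part (b) follows from (3.3). Part (a) follows because concavity gives $F_{V_k}(2)\le F_{V_k}(1)+2D_k$. ∎

From now on $\eta$ has the value chosen in this proof. For the last lemma, put
$$Q(f)=\iint K(x-y)f(x)f(y)\,dx\,dy .$$

**Lemma 3.4.** *Let $f:\mathbb R\to[0,1]$ have bounded support and integral $w>0$, and let $I_0$ be an interval of length $w$. Then $Q(f)\le Q(\mathbf 1_{I_0})$. If moreover $2R\le d<w/2$ and $\int|f-\mathbf 1_I|>4d$ for every interval $I$, then*
$$Q(f)\le Q(\mathbf 1_{I_0})-cd^\alpha .$$

**Proof.** For $0<z<w$ let $X(z)=\inf\{x:\int_{-\infty}^xf\ge z\}$. This map sends Lebesgue measure on $(0,w)$ to $f\,dx$. Since $f\le1$, the function $Y(z)=X(z)-z$ is nondecreasing. With $\phi_r(y)=K(r)-K(r+y)$,
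$$Q(\mathbf 1_{I_0})-Q(f)=2\int_0^wdr\int_0^{w-r}\phi_r\big(Y(z+r)-Y(z)\big)\,dz\ \ge0 .$$

Suppose that $Y(w-d)-Y(d)<d$. Then $I=[X(d),X(d)+w]$ contains $X(w-d)$, so $\int_If\ge w-2d$ and $\int|f-\mathbf 1_I|\le4d$. Under the additional hypothesis we therefore have $Y(w-d)-Y(d)\ge d$.

For $d/2\le r\le d$, the function $\phi_r$ is increasing and concave on $[0,\infty)$ and vanishes at $0$. It is thus subadditive. Summing along the progressions $z,z+r,z+2r,\dots$ with $0<z<r$ shows that the inner integral is at least $r\phi_r(d)$. Finally, $2\int_{d/2}^dr\phi_r(d)\,dr=cd^\alpha$ by scaling. ∎

## 4 Proof of Proposition 2.5

For $v:\Lambda\to[-1,1]$, extended by zero, define
$$\mathcal E(v)=-\frac14Q(v)-\frac12\int_\Lambda gv,\qquad g(x)=\int_{\Lambda^c}K(x-y)\,dy .$$
Since $\int K\le CR^{\alpha-1}$,
$$|\mathcal E(v)-\mathcal E(v')|\le CR^{\alpha-1}\int_\Lambda|v-v'|.\tag{4.1}$$

The difference $h-h^*$ is the sum of $K(x-y)(1-\sigma_x\sigma_y)/2$ over the pairs that meet $\Lambda$ and have $|x-y|>\delta R$. Dropping the last restriction changes the sum by $O(N\cdot\delta R\cdot R^{\alpha-2})=O(R^\alpha)$. Moving $x$ and $y$ by $O(\delta R)$ multiplies $K(x-y)$ by $1+O(\delta)$. So averaging the kernel over cells changes the sum by $O(\delta NR^{\alpha-1})=O(R^\alpha)$. Therefore, uniformly in $\sigma$,
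$$h(\sigma)=h^*(\sigma)+\mathcal E(u_\sigma)+\text{const}+O(R^\alpha).\tag{4.2}$$

**Step 1: the truncated model.** Let $k$ be a power of $q$ of order $\delta^{-1/\kappa}=N^{(2+\alpha)/10}$. Then $k=o(\delta^2R)$, and $2N+1\le k^6$ for large $N$. For $x\in\Lambda$, enlarging $\Lambda$ to $[x-N,x+N]$ lowers the mean of $\sigma_x$. Lemma 3.3(b) therefore gives
$$\mu^*[\sigma_x]\ge m_\beta-C\delta.\tag{4.3}$$

Let $M_B$ be the total spin of a cell $B$, and put
$$\lambda=\frac\beta2\min_{x\in V_k}H_x^{V_k}\ge ck^{\alpha-1}\ge c\,\delta^{1+\alpha/2}.$$
Tilt $\mu^*$ by $e^{\lambda M_B}$. If $x+V_k\subset\Lambda$, raise $J^*$ to $J$ and fix the spins outside $x+V_k$ to be plus. By GKS and Lemma 3.3(a), the tilted mean of $\sigma_x$ is at most $F_{V_k}(2)\le m_\beta+C\delta$. This applies to all but $4k\le\delta|B|$ sites of $B$.

By convexity, $\log\mu^*[e^{\lambda M_B}]$ is at most $\lambda$ times the tilted mean of $M_B$. Also $\mu^*[\sinh\lambda M_B]\ge0$ by GKS. Hence
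$$\mu^*[e^{\pm\lambda M_B}]\le e^{\lambda(m_\beta+C_1\delta)|B|}$$
for some constant $C_1$. Let $\mathcal A=\{\sup|u|\le m_\beta+(C_1+1)\delta\}$. Since $|B|\ge\delta^2N$, Markov's inequality gives
$$\mu^*[\mathcal A^c]\le2N\exp(-c\,\delta^{4+\alpha/2}N).\tag{4.4}$$

Now write $|u-m_\beta|=(m_\beta-u)+2(u-m_\beta)_+$. By (4.3) and (4.4), the integral of this function has mean at most $CR$. Thus
$$\mu^*\Big[\int_\Lambda|u-m_\beta|\le CR\Big]\ge\frac12.\tag{4.5}$$

**Step 2: creating a droplet.** Take $\sigma$ in the event of (4.5). Its total spin is $m_\beta N+O(R)>|M|$. Reverse its spins one at a time, in the order $0,1,-1,2,-2,\dots$ The total spin moves in steps of $\pm2$ and ends below $-|M|$, so it takes the value $M$. Let $\sigma'$ be the first configuration at which it does, and let $I$ be the reversed interval.

The map $\sigma\mapsto\sigma'$ is at most $N$-to-one, and
$$h^*(\sigma')-h^*(\sigma)\le2\sum_{1\le r\le R}rJ(r)\le CR^\alpha .$$
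Its image therefore has $\mu^*$-probability at least $e^{-CR^\alpha}$.

Outside two cells $u_{\sigma'}=\chi_Iu_\sigma$, so $\int_\Lambda|u_{\sigma'}-m_\beta\chi_I|\le CR$. Since $\int_\Lambda u_{\sigma'}=M$, it follows that $|I|=\rho N+O(R)$. Let $I_0$ be the centred real interval of length $\rho N$, and put $\mathcal E_0=\mathcal E(m_\beta\chi_{I_0})$. As $I$ is centred up to one site, (4.1) gives $\mathcal E(u_{\sigma'})\le\mathcal E_0+CR^\alpha$.

Keep only the configurations $\sigma'$ in the normalization of $\mu_M$, and use (4.2). This yields
$$\mu_M(\sigma)\le\mu^*(\sigma)\exp\big\{CR^\alpha-\beta\,[\mathcal E(u_\sigma)-\mathcal E_0]\big\}.\tag{4.6}$$

**Step 3: one droplet is optimal.** By (4.1), $|\mathcal E|\le CNR^{\alpha-1}=C\delta^{4+\alpha}N$. This is negligible compared with the exponent in (4.4), so (4.6) gives $\mu_M[\mathcal A^c]\to0$.

Let $\sigma\in\mathcal A$ have total spin $M$. Truncate $u$ to $[-m_\beta,m_\beta]$. Then restore its integral by taking a convex combination with one of the constants $\pm m_\beta$. We obtain a function $v=m_\beta(1-2f)$ on $\Lambda$ with
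$$0\le f\le1,\qquad\int_\Lambda f=\rho N,\qquad\int_\Lambda|u-v|\le CR .$$
Extend $f$ by zero. Expanding $Q(v)$ and using $\int_\Lambda K(x-y)\,dy=\int K-g(x)$ gives
$$\mathcal E(v)-\mathcal E_0=m_\beta^2\big[Q(\mathbf 1_{I_0})-Q(f)\big]+m_\beta(1-m_\beta)\int_\Lambda g\,(f-\mathbf 1_{I_0}).$$
The function $g$ is even, and $g'(x)=K(N/2-x)-K(N/2+x)\ge0$ on $[0,N/2]$. So the last integral is nonnegative. By (4.1) and (4.6),
$$\mu_M(\sigma)\le\mu^*(\sigma)\exp\big\{CR^\alpha-\beta m_\beta^2\,[Q(\mathbf 1_{I_0})-Q(f)]\big\}.$$

The first part of Lemma 3.4 now proves (i).

For (ii), apply the second part with $d=C_2R$, where $C_2$ is a large constant. The configurations of $\mathcal A$ for which $\int|f-\mathbf 1_I|>4d$ for every interval $I$ have total $\mu_M$-probability at most $e^{-R^\alpha}$. For the remaining ones, take $I$ with $\int|f-\mathbf 1_I|\le4d$, intersect it with $\Lambda$, and round its endpoints. This gives the first bound in (ii). The second follows from $\int_\Lambda u=M$. ∎

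## 5 Proof of Proposition 2.6

Let $n_0$ and $n$ be the largest indices with $\ell_{n_0}\le N^\zeta$ and $\ell_n\le R/4$. Then $n$, $b_{n+1}$ and $R/\ell_n$ are all $N^{o(1)}$, and $\ell_{n_0}=N^{\zeta-o(1)}$.

Fix $n_0\le i\le n$ and put $j=\lceil N^\zeta(R/\ell_i)^\alpha\rceil$. Only the $i$-blocks that meet $\Lambda$, and their neighbours, can be disordered. The measure $\mu^*$ is strong up to $2\ell_n$. By Lemma 3.2, the $\mu^*$-probability of at least $j$ disordered $i$-blocks is at most
$$N^j\exp(-j\ell_i^\alpha/b_i^2)\le\exp(-N^{\zeta/2}R^\alpha).$$
Sum over $i$ and use Proposition 2.5(i). With $\mu_M$-probability tending to one,
$$\#\{\text{disordered $i$-blocks}\}\le N^\zeta(R/\ell_i)^\alpha\qquad\text{for all }n_0\le i\le n.\tag{5.1}$$
Fix a configuration that satisfies (5.1) and has an interval $I$ as in Proposition 2.5(ii). The rest of the proof is deterministic.

**The largest triangle.** Consider an ordered $n$-block, contained in $I$ or in $\Lambda\setminus I$, whose sign is opposite to $\chi_I$. Cells have length $o(\ell_n)$, so this block contributes at least $\ell_n/2$ to $\int_\Lambda|u-m_\beta\chi_I|$. There are therefore at most $CR/\ell_n=N^{o(1)}$ such blocks.

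Add to them the disordered blocks, and the at most four blocks that straddle an endpoint of $I$ or $\Lambda$. We find that $\sigma^{t_n}=\chi_I$ outside at most $N^{2\zeta}$ blocks of length $\ell_n$.

Put $t=\lceil N^{4\zeta}R\rceil=o(N)$. Since $\theta>\frac12$, we have $N^{2\zeta}\ell_n^\theta\le t^\theta$. Apply Lemma 3.1 to $\sigma^{t_n}$ on $I$, and on the two intervals of length $2N$ adjacent to $I$. Spins outside $\Lambda$ stay plus throughout. Hence $\sigma^t=\chi_I$ outside two windows of $18t$ sites, centred at the endpoints of $I$.

The minus run between the windows is longer than $18t$, so it is still minus in $\sigma^{18t}$. The flips of $\sigma^{18t}$ are flips of $\sigma^t$ and are more than $18t$ apart. There is therefore exactly one in each window, boundary included, and none elsewhere. By (2.1), exactly one triangle $T_1$ has mass greater than $18t$, and
$$\big||T_1|-\rho N\big|\le18t+CR\le N^{6\zeta}R .$$

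**The other triangles.** Every flip of $\sigma^{t_i}$ lies in a disordered $i$-block or on its boundary, and these flips are more than $\ell_i/9$ apart. By (2.1) and (5.1),
$$\#\{T:|T|>t_i\}\le5N^\zeta(R/\ell_i)^\alpha\le 5N^\zeta R/\ell_i\qquad(n_0\le i\le n).$$
For $n_0\le i<n$, the triangles with $t_i<|T|\le t_{i+1}$ thus have total mass at most $b_{i+1}N^\zeta R$. Those with $t_n<|T|\le18t$ have total mass at most $N^{5\zeta+o(1)}R$. Since $t_{n_0}\le N^\zeta$, these classes contain every $T\ne T_1$ with $|T|>N^\zeta$. Their masses add up to at most $N^{6\zeta}R$ for large $N$. ∎

## 6 Appendix: triangles and classical inequalities

**6.1 Triangles.** In [CFMP, CMP], each flip is displaced by at most $1/100$ to remove ties. Two lines then grow from each flip at unit speed. When two lines meet, their flips are paired into a triangle and take no further part.

At each stage this pairs the two closest remaining flips, which are the endpoints of a shortest finite run. Deleting them reverses that run. This is the process of Definition 2.1, with ties broken by the displacements. The equivalence is pointed out in [CFMP, Section 2].

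**6.2 Quoted results.** Consider finitely many Ising spins with weight $\exp(\sum A_{xy}\sigma_x\sigma_y+\sum B_x\sigma_x)$, where all $A_{xy}\ge0$.

**(A1) FKG** [FKG]. The mean of each spin is nondecreasing in every field $B_x$. The fields may have either sign.

**(A2) GKS** [KS]. If all $B_x\ge0$, the mean of any product of spins is nonnegative, and is nondecreasing in all couplings and fields. In particular, it does not decrease when some spins are fixed to $+1$.

**(A3) GHS** [GHS]. If all $B_x\ge0$, then $\partial^2\langle\sigma_z\rangle/\partial B_x\partial B_y\le0$ for all $x,y,z$.

**(A4) Comparison with percolation** [ACCN; Gr, Chapters 1 and 3]. A plus measure with couplings $J'$ can be coupled with an independent bond percolation on $\mathbb Z$ so that open edges join equal spins, and $\{x,y\}$ is closed with probability $e^{-\beta J'_{xy}/2}$.

To obtain this form, use the Edwards–Sokal coupling with $p=1-e^{-\beta J'_{xy}}$, and declare the edges with both ends outside $W$ open. Given all other edges, an edge is open with probability at least
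$$\frac p{2-p}=\tanh(\beta J'_{xy}/2)\ge1-e^{-\beta J'_{xy}/2}.$$
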